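\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SDG}{\mathcal{SDG}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Dimension groups without superrigidity]{The complexity of simple unital finite rank dimension groups, without superrigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Ellis's theorem that isomorphism of simple unital dimension groups of rank $n$ lies strictly below that of rank $n+1$ under Borel reducibility. The proof also shows that, from rank $4$ on, these groups cannot be classified by torsion-free abelian groups of any fixed finite rank.
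\end{abstract}

\maketitle

By theorems of Hjorth \cite{hjorth} and Thomas \cite{thomas}, torsion-free abelian groups become strictly harder to classify with each increase in their finite rank. Ellis \cite{ellis} proved the same for simple unital dimension groups (Theorem \ref{main}). In higher rank he starts from a measure on $p$-local groups and applies Thomas's cocycle reduction theorem, which rests on Zimmer's superrigidity theory. One application, inside an adaptation of Thomas's argument, fixes the underlying group and its infinitesimals, and another fixes the order. Coskey \cite{coskey} has streamlined Thomas's argument, but his version also depends on superrigidity.

In this paper we prove Ellis's theorem without superrigidity, property (T), algebraic groups, or any analysis of stabilizers. We start instead from a family of orders on $\Q^{n+1}$ indexed by the torus $\T^n$. A reduction to rank $n$ would give a family of rank $n$ dimension groups indexed by $\T^n$. For $n\geq3$, Parseval's identity yields a zero-one law for the relative position of nearby members of this family. By connectedness, the law forces the underlying group to be locally constant, in a measure-theoretic sense. It also makes the extreme states differentiable in measure. States lie in a space of dimension $n-1$, so their derivatives have kernels, and Poincar\'e recurrence then shows that the derivatives vanish.

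The zero-one law adapts an idea of Ioana \cite{ioana}, in the tradition of Popa's spectral gap rigidity \cite{popa}: compare a map with its small translates under a commuting action. Toral actions appear in the work of Adams and Kechris \cite{ak} on Borel reducibility, and orders induced by real functionals are studied in \cite{cmms,poulin}. From \cite{ellis} we keep the normalization of the order unit and the use of amenability in rank $2$. Beyond textbook material, we quote three standard results: Facts \ref{strict} and \ref{states} on dimension groups, and Fact \ref{amenable} on amenability.

Section \ref{sec-def} states the theorem. Section \ref{sec-low} gives the reductions and separates the low ranks. Section \ref{sec-dual} describes dimension groups by compact sets of functionals, and Section \ref{sec-law} proves the zero-one law. We finish the proof in Section \ref{sec-proof}, and in Section \ref{sec-app} we disprove a conjecture from \cite{ellis}.

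\section{Simple Unital Dimension Groups}\label{sec-def}

\begin{definition}
A \emph{dimension group} is a partially ordered abelian group $(A,A^+)$ such that
\begin{enumerate}
\item $A=A^+-A^+$;
\item $ka\geq0$ implies $a\geq0$, for each integer $k\geq1$;
\item whenever $a_1,a_2\leq b_1,b_2$, some $c$ satisfies $a_1,a_2\leq c\leq b_1,b_2$.
\end{enumerate}
An element $u\in A^+$ is an \emph{order unit} if every element of $A$ lies below a positive multiple of $u$. The group is \emph{simple} if all nonzero elements of $A^+$ are order units. A \emph{unital} dimension group is a triple $(A,A^+,u)$ with $u$ an order unit.
\end{definition}

\begin{definition}
Write $R(\Q^n)$ for the standard Borel space of rank $n$ subgroups of $\Q^n$, and $\SDG_n$ for that of simple unital dimension groups $(A,A^+,u)$ with $A\in R(\Q^n)$. Their isomorphism relations, $\cong_n$ and $\cong_n^+$, are the orbit relations of the natural actions of $\GL_n(\Q)$.
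\end{definition}

Let $e_1,\dots,e_n$ be the standard basis. Each member of $\SDG_n$ can be \emph{normalized} in a Borel way so that $u=e_1$: apply the first matrix, in a fixed enumeration of $\GL_n(\Q)$, that takes $u$ to $e_1$.

As usual, $E\leq_B F$ means that some Borel map $f$ satisfies $xEy\Leftrightarrow f(x)Ff(y)$, and $E<_BF$ means that in addition $F\not\leq_BE$. A relation is \emph{smooth} if it is Borel reducible to equality on $\R$.

\begin{thm}[Ellis \cite{ellis}]\label{main}
$(\cong_n^+)<_B(\cong_{n+1}^+)$ for every $n\geq1$.
\end{thm}

\section{Two constructions and the low ranks}\label{sec-low}

\begin{fact}[{\cite[Corollary 1.2]{ehs}}]\label{strict}
In a noncyclic simple dimension group, if $a_1,a_2<b_1,b_2$, then $a_1,a_2<c<b_1,b_2$ for some $c$.
\end{fact}

Let $\pi$ be a homomorphism from a torsion-free abelian group $B$ onto a noncyclic simple dimension group. Then the \emph{pulled back} cone $\{b:\pi(b)>0\}\cup\{0\}$ makes $B$ a simple dimension group. Only interpolation needs comment. Given $a_1,a_2\leq b_1,b_2$, either some $a_i$ equals some $b_j$, and this element interpolates, or we can apply Fact \ref{strict} to the images and lift the result. Both of our constructions are of this kind.

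\begin{lemma}\label{up}
If $n\geq2$, then $(\cong_n^+)\leq_B(\cong_{n+1}^+)$.
\end{lemma}

\begin{proof}
For $D=(A,A^+,u)\in\SDG_n$, let $D'\in\SDG_{n+1}$ be $A\oplus\Q$ with the order pulled back from $A$ and the unit $(u,0)$. The map $D\mapsto D'$ is Borel and preserves isomorphism.

Put $z=(0,1)$. If a hyperplane $H\leq\Q^{n+1}$ contains $(u,0)$ but not $z$, then projection along $z$ is an isomorphism from $D'\cap H$, with the induced order and unit, onto $D$. Now suppose that $\lambda D'=C'$, where $C\in\SDG_n$ and $\lambda\in\GL_{n+1}(\Q)$. Neither $z$ nor $\lambda^{-1}z$ is a rational multiple of $(u,0)$, so we can choose $H$ to miss both. Then $D\cong D'\cap H\cong C'\cap\lambda H\cong C$.
\end{proof}

For $x\in\R^n$, let $D_x\in\SDG_{n+1}$ be $\Q\oplus\Q^n$ with the unit $(1,0)$ and the cone
\[
\{(q,a):q+a\cdot x>0\}\cup\{0\},
\]
which is pulled back from a dense subgroup of $\R$. This cone determines $x$. The linear automorphisms fixing $(1,0)$ are the maps $(q,a)\mapsto(q+a\cdot b,\lambda^Ta)$ with $\lambda\in\GL_n(\Q)$ and $b\in\Q^n$, and such a map takes $D_{\lambda x+b}$ to $D_x$. Hence
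\begin{equation}\label{family}
D_x\cong D_y\iff y\in\GL_n(\Q)x+\Q^n.
\end{equation}
For $x\in\T^n=\R^n/\Z^n$, define $D_x$ using the representative in $[0,1)^n$. The Borel map $x\mapsto D_x$ sends each $\SL_n(\Z)$-orbit in $\T^n$ into one isomorphism class, and each class has countable preimage.

\begin{fact}[{\cite[Section 2.4]{jkl}}]\label{amenable}
Let a countable group $\Gamma$ act on a standard probability space by measure-preserving Borel maps, freely almost everywhere. Suppose that its orbit relation is contained in a countable Borel equivalence relation which is Borel reducible to the orbit relation of a Borel action of a countable amenable group. Then $\Gamma$ is amenable.
\end{fact}

\begin{thm}\label{low}
$(\cong_1^+)<_B(\cong_2^+)<_B(\cong_3^+)$.
\end{thm}

\begin{proof}
Normalized members of $\SDG_1$ are isomorphic only when equal, so $\cong_1^+$ is smooth. Since $\cong_2^+$ has uncountably many classes, Silver's theorem gives $(\cong_1^+)\leq_B(\cong_2^+)$. If $\cong_2^+$ were smooth, \eqref{family} would give a countable-to-one Borel function on $\R$ invariant under rational translations. But such an invariant function is constant almost everywhere.

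By normalization, $\cong_2^+$ reduces to an orbit relation of the stabilizer of $e_1$ in $\GL_2(\Q)$, which is solvable. If $(\cong_3^+)\leq_B(\cong_2^+)$, then Fact \ref{amenable}, applied to the relation $D_x\cong D_y$ on $\T^2$, would make $\SL_2(\Z)$ amenable, which it is not. Lemma \ref{up} supplies the remaining reduction.
\end{proof}

\section{States and $p$-adic Duals}\label{sec-dual}

The \emph{state space} of $D=(A,A^+,u)\in\SDG_n$ is
\[
S(D)=\{\sigma\in\R^n:\sigma\cdot u=1\text{ and }\sigma\cdot a\geq0\text{ for all }a\in A^+\}.
\]

\begin{fact}[{\cite[Chapter 10]{goodearl}, \cite[Corollary 1.5]{ehs}}]\label{states}
The set $S(D)$ is a nonempty compact simplex, and
\[
A^+=\{a\in A:\sigma\cdot a>0\text{ for all }\sigma\in S(D)\}\cup\{0\}.
\]
\end{fact}

Since $S(D)$ lies in an affine hyperplane, it has at most $n$ vertices.

The underlying group has a similar description, a dual form of the Kurosh--Malcev invariants \cite[\S93]{fuchs}. For $A\in R(\Q^m)$ and a prime $p$, let
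\[
M^p(A)=\{\phi\in\Q_p^m:\phi\cdot a\in\Z_p\text{ for all }a\in A\}.
\]
This is a $\Z_p$-module, and it is compact because $A$ contains a basis of $\Q^m$.

\begin{lemma}\label{dual}
The modules $M^p(A)$, as $p$ ranges over the primes, determine $A$.
\end{lemma}

\begin{proof}
Let $a\in\Q^m\setminus A$. Since $\Q^m/A$ is torsion, for some $p$ there is a homomorphism $\Q^m\to\Q_p/\Z_p$ vanishing on $A$ but not at $a$. As $\operatorname{Hom}(\Q,\Q_p/\Z_p)=\Q_p$, it is given by a vector $\phi\in M^p(A)$ with $\phi\cdot a\notin\Z_p$.
\end{proof}

The relations $\sigma\in S(D)$ and $\phi\in M^p(A)$ are Borel with compact sections. So $S$ and $M^p$ are Borel maps into spaces of compact sets with the Hausdorff metric \cite[28.8]{kechris}. Applying an invertible rational matrix to $D$ or $A$ transforms $S(D)$ or $M^p(A)$ by its inverse transpose.

\section{A zero-one law}\label{sec-law}

From now on $n\geq3$, and $\mu$ is the Haar probability measure on $\T^n$. We often use the following consequence of Lusin's theorem.
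\begin{itemize}
\item[(L)] If $h$ is a Borel map from $\T^n$ to a separable metric space, then $h(\,\cdot+v)\to h$ in measure as $v\to0$. In particular, if $h$ takes countably many values, then $\mu\{x:h(x+v)\neq h(x)\}\to0$.
\end{itemize}

Fix $e\in\{e_1,\dots,e_n\}$. We first show that the stabilizer of $e$ in $\SL_n(\Z)$ has no nontrivial almost invariant sets. Fourier arguments of this kind are classical; compare \cite{rosenblatt}. We write $E_{ij}$ for the matrix units.

\begin{lemma}\label{gap}
Let $0<\eps<1/2$. There are $\delta>0$ and a finite set $F\subseteq\SL_n(\Z)$ of matrices fixing $e$ such that, if $B\subseteq\T^n$ is Borel and $\mu(B\triangle\gamma^{-1}B)\leq\delta$ for all $\gamma\in F$, then $\mu(B)<\eps$ or $\mu(B)>1-\eps$.
\end{lemma}

\begin{proof}
We may assume $e=e_1$. Take a positive integer $q$ with $4n^2/q<\eps(1-\eps)$, and let
\[
\delta=1/q,\qquad F=\{I+3lE_{ij}:j\notin\{1,i\},\ 1\leq l\leq q\}.
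\]
Put $\xi=1_B-\mu(B)$, and write $\|\xi\|_Z$ for the $\ell^2$-norm of its Fourier coefficients on $Z\subseteq\Z^n$. The sets
\[
Z_{ij}=\{k\in\Z^n:k_i\neq0,\ |k_j|\leq|k_i|\},\qquad j\notin\{1,i\},
\]
cover $\Z^n\setminus\{0\}$: choose $i$ with $|k_i|$ maximal, and use $n\geq3$ to choose $j$.

Fix $Z=Z_{ij}$. For $\gamma=I+3lE_{ij}$, each $k\in\gamma^TZ$ has $|k_j/k_i-3l|\leq1$. So these $q$ sets $\gamma^TZ$ are disjoint, and one of them satisfies $\|\xi\|_{\gamma^TZ}\leq q^{-1/2}$. For that $\gamma$,
\[
\|\xi\|_Z=\|\xi\circ\gamma\|_{\gamma^TZ}\leq\|\xi\|_{\gamma^TZ}+\|\xi\circ\gamma-\xi\|_2\leq2q^{-1/2}.
\]
Hence $\mu(B)(1-\mu(B))=\|\xi\|_2^2\leq4n^2/q<\eps(1-\eps)$.
\end{proof}

\begin{definition}
Let a countable group $\Lambda$ act in a Borel way on a standard Borel space $Y$. A \emph{Borel homomorphism} is a Borel map $f:\T^n\to Y$ with $f(\gamma x)\in\Lambda f(x)$ for all $\gamma\in\SL_n(\Z)$ and $x\in\T^n$. For $t\in\R$ we write $f_t(x)=f(x+te)$.
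\end{definition}

\begin{lemma}[Zero-one law]\label{law}
Let $f:\T^n\to Y$ be a Borel homomorphism, $N\geq1$, and $0<\eps<1/(10N)$. There is an open interval $U\ni0$ such that, for all $t_1,\dots,t_N\in U$ and every Borel set $P\subseteq Y^N$ invariant under the diagonal action of $\Lambda$, the set
\[
B=\{x:(f_{t_1}(x),\dots,f_{t_N}(x))\in P\}
\]
has measure less than $\eps$ or greater than $1-\eps$.
\end{lemma}

\begin{proof}
Take $F$ and $\delta$ from Lemma \ref{gap}. For $\gamma\in F$, choose a Borel map $w_\gamma:\T^n\to\Lambda$ with $f(\gamma x)=w_\gamma(x)f(x)$. By (L), there is $U$ such that
\[
\mu\{x:w_\gamma(x+te)\neq w_\gamma(x)\}\leq\delta/N\qquad(t\in U,\ \gamma\in F).
\]
Since $\gamma e=e$, we have $f_t(\gamma x)=w_\gamma(x+te)f_t(x)$. So outside a set of measure at most $\delta$, the single element $w_\gamma(x)$ takes $(f_{t_i}(x))_i$ to $(f_{t_i}(\gamma x))_i$. Thus $\mu(B\triangle\gamma^{-1}B)\leq\delta$.
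\end{proof}

Given $f,N,\eps,U$ as above, a \emph{condition} is a Borel, $\Lambda$-invariant statement about at most $N$ of the points $f_t(x)$, $t\in U$. It is \emph{typical} if it holds for all $x$ outside a set of measure less than $\eps$. The zero-one law gives two rules.
\begin{itemize}
\item[(T1)] Either a condition or its negation is typical. So a condition that holds on a set of measure at least $1/2$ is typical. In particular, this applies to any condition implied by at most $5N$ typical ones.
\item[(T2)] For fixed $t_1,\dots,t_N$, a countable conjunction of typical conditions is typical. Hence any invariant Borel function $Y^N\to\R^d$ has a typical value at $(f_{t_1},\dots,f_{t_N})$.
\end{itemize}
To see (T2), note that the finite conjunctions are typical by induction, so the full conjunction holds on a set of measure at least $1-\eps$, and (T1) applies. For the last assertion, take the typical value of each integer part and each binary digit.

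\section{Proof of Theorem \ref{main}}\label{sec-proof}

Call a Borel map $h$ from $\T^n$ to a standard Borel space \emph{steady} if
\[
\mu\{x:h(x+te)\neq h(x)\}\to0\quad\text{as }t\to0
\]
for each $e\in\{e_1,\dots,e_n\}$. \emph{A steady map is constant on a set of positive measure.} Indeed, changing one coordinate at a time gives $\mu\{x:h(x+v)=h(x)\}>1/2$ for all small $v$. By Fubini's theorem, some $x$ then satisfies $h(x+v)=h(x)$ for a set of $v$ of positive measure.

We will show that a normalized Borel homomorphism $\T^n\to\SDG_n$ is steady, treating first the group and then the order.

\subsection{The group}

\begin{lemma}\label{group}
For every $m\geq1$, every Borel homomorphism $f:\T^n\to R(\Q^m)$ is steady.
\end{lemma}

\begin{proof}
Fix $e$, and take $U$ from Lemma \ref{law} with $N=m+2$ and $\eps$ arbitrarily small. It suffices to show that $f_t=f_0$ typically, for each $t\in U$. By Lemma \ref{dual} and (T2), we may fix a prime $p$, put $M_t=M^p\circ f_t$, and prove that $M_t=M_0$ typically.

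Choose $t_1,\dots,t_d\in U$, with $0\leq d\leq m$ as large as possible, so that the $\Q_p$-span $V(x)$ of
\[
L(x)=M_{t_1}(x)+\dots+M_{t_d}(x)
\]
typically has dimension at least $d$. For each $t\in U$, typically $M_t\subseteq V$, since otherwise (T1) would let us append $t$ to the list.

Fix $j\geq0$. For $s,t\in U$, write $s\sim t$ if typically
\begin{equation}\label{congruence}
M_s+p^jL=M_t+p^jL.
\end{equation}
By (T1) this is an equivalence relation. We claim that its classes are open. The module $p^jL(x)$ is open in $V(x)$. So there is $r>0$ such that, outside a set of measure less than $\eps$, it contains all vectors of $V(x)$ of norm less than $r$. By (L), if $t$ is close enough to $s$, then $M_s$ and $M_t$ are at Hausdorff distance less than $r$ outside a set of measure less than $\eps$. Both modules typically lie in $V$. Therefore \eqref{congruence} holds on a set of measure greater than $1-4\eps$, and $s\sim t$ by (T1).

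Since $U$ is connected, $t\sim0$ for every $t\in U$. This holds for all $j$, and $\bigcap_j(M_t+p^jL)=M_t$ because $M_t$ is closed and $L$ is bounded. By (T2), $M_t=M_0$ typically.
\end{proof}

\subsection{The order}

Over $\R$, the same choice of a maximal list gives differentiability.

\begin{lemma}\label{derivative}
Let $\Lambda\leq\GL_m(\R)$ be countable, and let $g:\T^n\to\R^m$ be a Borel homomorphism for its linear action. For each $e\in\{e_1,\dots,e_n\}$, the limit
\[
\partial_eg=\lim_{t\to0}\frac{g_t-g}{t}
\]
exists in measure. If all these limits vanish almost everywhere, then $g$ is steady.
\end{lemma}

\begin{proof}
Again take $U$ from Lemma \ref{law} with $N=m+2$ and $\eps$ arbitrarily small. Choose $t_1,\dots,t_d\in U$, with $0\leq d\leq m$ as large as possible, so that $g_{t_1},\dots,g_{t_d}$ are typically linearly independent. For each $t\in U$, the vector $g_t$ typically lies in their span. Its coefficients, set to $0$ when not uniquely defined, form an invariant Borel function of $(g_t,g_{t_1},\dots,g_{t_d})$. So (T2) gives a unique $\alpha(t)\in\R^d$ such that typically
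\begin{equation}\label{expansion}
g_t=\sum_{i=1}^d\alpha_i(t)\,g_{t_i}.
\end{equation}
Note that $\alpha(t_1),\dots,\alpha(t_d)$ is the standard basis of $\R^d$.

By independence, there is $c>0$ such that, outside a set of measure less than $\eps$, we have $|\sum_iv_ig_{t_i}|\geq c|v|$ for all $v\in\R^d$. Thus for any $s,t\in U$,
\begin{equation}\label{bound}
c\,|\alpha(t)-\alpha(s)|\leq|g_t-g_s|\quad\text{on a set of measure greater than }1/2.
\end{equation}
Together with (L), this shows that $\alpha$ is continuous.

Suppose that $t$, $t+h$ and all $t_i+h$ lie in $U$. Translation preserves $\mu$, so \eqref{expansion} gives $g_{t+h}=\sum_i\alpha_i(t)g_{t_i+h}$ typically. Expand both sides by \eqref{expansion}, and compare coefficients at a point where all these equations hold and the $g_{t_i}$ are independent. We obtain
\[
\alpha(t+h)=\sum_i\alpha_i(t)\,\alpha(t_i+h).
\]
This is Levi-Civita's functional equation, and the usual averaging argument applies. Let $t$ range over a compact subinterval of $U$, take $\eta>0$ small, and put $\beta(t)=\eta^{-1}\int_t^{t+\eta}\alpha$. Then $\beta$ is $C^1$ and $\beta(t)=\sum_i\alpha_i(t)\beta(t_i)$. The vectors $\beta(t_i)$ are close to the $\alpha(t_i)$, so they form a basis. Hence $\alpha$ is $C^1$ on $U$.

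For $0\neq t\in U$, outside a set of measure less than $2\eps$,
\[
\frac{g_t-g}{t}=\sum_i\frac{\alpha_i(t)-\alpha_i(0)}{t}\,g_{t_i}.
\]
The right side converges pointwise as $t\to0$. Since $\eps$ was arbitrary, the left side is Cauchy in measure, and so $\partial_eg$ exists.

Finally, suppose that $\partial_eg=0$. By translation invariance, $(g_t-g_s)/(t-s)\to0$ in measure as $t\to s$. Then \eqref{bound} gives $\alpha'(s)=0$ for all $s\in U$. So $\alpha$ is constant, and $\mu\{g_t\neq g\}<2\eps$ for all $t\in U$.
\end{proof}

\begin{thm}\label{torus}
For $n\geq3$, every Borel homomorphism $f:\T^n\to\SDG_n$ maps a set of positive measure into a single isomorphism class.
\end{thm}

\begin{proof}
Normalize $f$ so that the unit is always $e_1$. Let $g(x)=(\sigma_1(x),\dots,\sigma_n(x))$ list the vertices of $S(f(x))$ in lexicographic order, followed by zero vectors if there are fewer than $n$. The map $g$ is Borel, since its graph is. It is a homomorphism for the countable linear group on $(\R^n)^n$ generated by the diagonal action of $\GL_n(\Q)$ and the permutations of the factors.

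By Lemma \ref{derivative}, each $\sigma_i$ has an $n\times n$ matrix $J_i(x)$ of partial derivatives. For every $v\in\R^n$,
\begin{equation}\label{jacobian}
\frac{\sigma_i(x+tv)-\sigma_i(x)}{t}\to J_i(x)v\quad\text{in measure as }t\to0.
\end{equation}
To see this, change one coordinate at a time, and use the translation invariance of $\mu$ and (L) for $J_i$. The first coordinate of $\sigma_i$ takes only the values $0$ and $1$, so by (L) the first row of $J_i$ vanishes. Hence
\[
K_i(x)=\ker J_i(x)\neq\{0\}\quad\text{for almost every }x.
\]

Let $\gamma\in\SL_n(\Z)$. Partition $\T^n$ into countably many Borel pieces, on each of which $\sigma_{\tau(i)}(\gamma x)=\lambda\sigma_i(x)$ for all $i$, with a fixed permutation $\tau$ and a fixed $\lambda\in\GL_n(\Q)$. By (L), the points $x$ and $x+tv$ lie in the same piece with probability tending to $1$. So \eqref{jacobian} gives, almost everywhere on each piece,
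\[
J_{\tau(i)}(\gamma x)\,\gamma=\lambda J_i(x),\qquad\text{and thus}\qquad K_{\tau(i)}(\gamma x)=\gamma K_i(x).
\]
Consequently $\nu=\sum_i(K_i)_*\mu$ is a finite $\SL_n(\Z)$-invariant measure on the compact space of nonzero subspaces of $\R^n$.

We finish with an argument familiar from proofs of the Borel density theorem \cite{furstenberg,dani}. Let $\gamma=I+E_{jk}$ with $j\neq k$. For any subspace $K$, the Pl\"ucker coordinates of $\gamma^lK$ are polynomials in $l$. So $\gamma^lK$ converges as $l\to\infty$, and the limit is fixed by $\gamma$. By Poincar\'e recurrence, this limit is $K$ itself for $\nu$-almost every $K$. But the only nonzero subspace fixed by all these matrices is $\R^n$.

Thus every $J_i$ vanishes almost everywhere, and $g$ is steady by Lemma \ref{derivative}. The underlying group of $f$ is steady by Lemma \ref{group}. By Fact \ref{states} these two maps determine $f$. So $f$ is steady, and hence constant on a set of positive measure.
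\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{up} and Theorem \ref{low}, it remains to rule out a Borel reduction $\rho$ from $\cong_{n+1}^+$ to $\cong_n^+$ when $n\geq3$. By \eqref{family}, $x\mapsto\rho(D_x)$ would be a Borel homomorphism $\T^n\to\SDG_n$ under which every isomorphism class has countable preimage. This contradicts Theorem \ref{torus}.
\end{proof}

\section{Application to torsion-free abelian groups}\label{sec-app}

Ellis showed that $(\cong_n)\leq_B(\cong_{n+1}^+)$, and the last conjecture of \cite{ellis} asserts that these relations are bireducible. Because Lemma \ref{group} places no restriction on $m$, the conjecture fails for every $n\geq3$.

\begin{corollary}
If $n\geq3$ and $m\geq1$, then $(\cong_{n+1}^+)\not\leq_B(\cong_m)$.
\end{corollary}

\begin{proof}
Composing a reduction with $x\mapsto D_x$ would give a countable-to-one Borel homomorphism $\T^n\to R(\Q^m)$. By Lemma \ref{group}, it would be constant on a set of positive measure.
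\end{proof}

The same lemma shows that the torus cannot be used in this way to separate the relations $\cong_m$ from one another.

\begin{question}
Is there a comparably elementary proof of Thomas's theorem that $(\cong_m)<_B(\cong_{m+1})$ for all $m\geq2$?
\end{question}

\end{document}
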